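\documentclass[reprint,floatfix,longbibliography]{revtex4-1}

\usepackage{xcolor}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}
\usepackage{bm,amsmath,amssymb}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tp}{{\mathsf T}}

\begin{document}

\title{Bell and Cavendish in a noisy laboratory: when is gravity certifiably quantum?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bell test bears on the nature of gravity only if a classical field acting on quantum matter cannot reproduce it. This article determines exactly when a Cavendish experiment admits such a test. We consider two masses coupled by the linearized Newtonian force and exposed to independent Gaussian environments, which may have memory, dissipation and time dependence. The answer is fixed by one number $R$, a ratio of coupling to quantum force noise. For $R\le1$ we construct a classical field that imitates gravity in every experiment on the masses. For $R>1$ we give a protocol whose CHSH value approaches $2\sqrt2$. It works at any initial temperature, displaces the masses by an arbitrarily small fraction of their zero-point width, and does not require them to become entangled with each other. The exact threshold for classical gravity is thereby extended beyond memoryless noise, and it is shown to be the threshold for Bell nonlocality as well.
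\end{abstract}

\maketitle

Matter obeys quantum theory, but no experiment has established that its gravitational field does. Models in which a classical field interacts with quantum matter remain under study~\cite{KTM,Oppenheim}. A local classical field cannot create entanglement, and this has motivated proposals to entangle two masses through their mutual attraction~\cite{Bose,Marletto}, as well as tests that dispense with entanglement but trust the quantum description of the devices~\cite{Lami,Mari}.

A Bell test removes the need for that trust. Yan~\cite{Yan} proposed to feed the outcomes of a Bell experiment into two Cavendish balances, which avoids superpositions of massive objects altogether. However, those outcomes are already classical records when gravity acts on them. A field obeying Poisson's equation would pass them to the balances unchanged, so classical gravity with quantum matter survives the test. Das \emph{et al.}~\cite{Das} keep the sources coherent, at the price of ground-state cooling and micron-sized superpositions (see also Ref.~\cite{Sheng}). Kent and Pital\'ua-Garc\'ia~\cite{Kent} let gravity itself create the Bell pair, again from spatial superpositions. Noise is a further obstacle: for two dephasing masses in two-path superpositions, a direct Bell violation needs about four times the coupling that entanglement needs~\cite{Nguyen,Hanif}.

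The noise that gravitational entanglement can tolerate is well understood when the noise has no memory~\cite{KafriTaylor,KTM,Fabiano,Li,Wang,Panwar}. Frequency-resolved conditions are known for particular optical readouts~\cite{Miao,Mari} and for linear monitoring-feedback models~\cite{Miki}. Real suspensions have colored noise and delayed friction~\cite{Saulson}, and to our knowledge no threshold valid for all protocols has been established for them.

When, then, can a noisy Cavendish apparatus support a Bell test of gravity, and does the test require a macroscopic superposition? Here we show that such a test exists whenever \emph{any} experiment on the masses could exclude a classical field, and that no macroscopic superposition is needed.

\vspace{8pt}
Let us first specify the hypothesis under test. In a \emph{classical field model}, two laboratories $A$ and $B$ start with at most classical correlations. In each of a sequence of time steps, each laboratory receives classical field values and returns classical source values. The field may evolve stochastically, nonlinearly and with memory, and the contents of the laboratories are unrestricted. Afterwards the parties freely choose settings $x,y\in\{0,1\}$ and obtain outcomes $a,b=\pm1$ at spacelike separation.

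Let $\Lambda$ be the history of all classical variables, including any messages, before the settings are chosen. By the chain rule, the probability of $(\Lambda,a,b)$ is a product of one factor for the field and one for each laboratory. The distribution of $\Lambda$ does not depend on the later settings. Hence
\begin{equation}\label{eq:local}
P(a,b|x,y)=\int d\Lambda~\rho(\Lambda)\,\alpha_x^a(\Lambda)\,\beta_y^b(\Lambda),
\end{equation}
with local response functions $\alpha$ and $\beta$. Selecting runs before the settings are chosen changes only $\rho$. The CHSH inequality~\cite{CHSH} follows,
\begin{equation}\label{eq:chsh}
\mathcal B=\sum_{a,b,x,y}(-1)^{xy}\,ab\,P(a,b|x,y)\le2 .
\end{equation}
This reasoning is that of Refs.~\cite{Kent,Galley}. Only the final measurements must be fast and distant; the gravitational stage may be slow.

\vspace{8pt}
We now describe the apparatus as quantum theory does. Let $q_A$ and $q_B$ be vectors of finitely many small displacements of the two bodies. During a run $0\le t\le T$, in the interaction picture of the environments,
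\begin{equation}\label{eq:H}
H=H_A+H_B-q_A^\tp Kq_B-q_A^\tp F_A(t)-q_B^\tp F_B(t).
\end{equation}
The real matrix $K$ is the gradient of the Newtonian force and may vary continuously in time. For two spheres moving along their axis at distance $d$, $|K|=2GM_AM_B/d^3$. Without intervention, $H_A+H_B=\frac12p^\tp M^{-1}p+\frac12q^\tp Vq$, with $M$ and $V$ block diagonal. An experiment may add anything local, including memories, measurements and feedback, and may use classical communication.

The forces $F_A$ and $F_B$ come from the unobserved environments. They are independent, zero-mean Gaussian quantum fields with $c$-number commutators, initially uncorrelated with the apparatus. We assume that the kernel $C_A(t,s)=\langle F_A(t)F_A(s)^\tp\rangle$ is a bounded operator on square-integrable functions and that its imaginary part is a bounded function, and likewise for $C_B$. This covers white noise and thermal baths with a high-frequency cutoff. Stationarity is not assumed.

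For complex waveforms $u,v$ and an operator $O(t)$, write $(u,v)=\int u^\dagger v\,dt$ and $O(u)=\int u^\tp O\,dt$. A bar denotes complex conjugation. The noise seen by a waveform is
\begin{equation}
\|u\|_A^2=\langle F_A(u)^\dagger F_A(u)\rangle=(u,C_Au),
\end{equation}
and similarly for $B$. In general $\|u\|_A\ne\|\bar u\|_A$, since a dissipative bath absorbs and emits at different rates. Define $R\in[0,\infty]$ as the smallest constant such that
\begin{equation}\label{eq:R}
\hbar\left|\int_0^Tu^\tp Kv\,dt\right|\le R\,\|u\|_A\|v\|_B\quad\text{for all }u,v .
\end{equation}

\emph{Theorem.} (i) If $R\le1$, there are classical field models with a propagation delay $\tau$ whose influence functional tends to that of Eq.~(\ref{eq:H}) as $\tau\to0$. In this Newtonian limit they reproduce every experiment on the masses.

(ii) If $R>1$, then for every initial state of the masses with finite fourth moments there are a number $\mathcal F>1/2$ and a heralded protocol that uses $k$ independent successful runs to reach
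\begin{equation}\label{eq:main}
\mathcal B\ge\frac{2\sqrt2}{1+2(2\mathcal F)^{-k}} .
\end{equation}
The displacement imposed on the masses can be made arbitrarily small at fixed $\mathcal F$.

We set $\hbar=1$ in the proofs.

\vspace{8pt}
To prove (i), we let each laboratory monitor its mass and send the record to the other as a force. This is the mechanism of Kafri, Taylor and Milburn~\cite{KTM}, developed further in Refs.~\cite{DiBartolomeo,Miki}. The task is to find monitors whose back-action and imprecision add up to two \emph{prescribed} quantum environments, with nothing left over.

Equip the waveforms of $A$ with the product $\langle z,z'\rangle_0=(z,[C_A+\bar C_A]z')$, so that $\|z\|_0^2=\|z\|_A^2+\|\bar z\|_A^2$. Removing null vectors and completing gives a Hilbert space. It inherits complex conjugation because the kernel is real. If $R\le1$, the Cauchy--Schwarz inequality gives
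\begin{align}
|(z,C_Au+iKv)|&\le\|z\|_A\|u\|_A+\|\bar z\|_A\|v\|_B\nonumber\\
&\le\|z\|_0\sqrt{\|u\|_A^2+\|v\|_B^2}.\label{eq:CS}
\end{align}
By the Riesz theorem there are linear maps $P$ and $\kappa$ with
\begin{equation}
\langle z,Pu\rangle_0=(z,C_Au),\qquad\langle z,\kappa v\rangle_0=(z,Kv).
\end{equation}
Here $0\le P\le1$, $P+\bar P=1$, and $\kappa$ is real. By Eq.~(\ref{eq:CS}), both of the forms
\begin{align}
\Sigma_A[u,v]&=\|Pu+i\kappa v\|_0^2,\nonumber\\
\Sigma_B[u,v]&=\|u\|_A^2+\|v\|_B^2-\Sigma_A[u,v]\label{eq:split}
\end{align}
are non-negative.

Every non-negative Hermitian form is the two-point function of a Gaussian quantum field. Indeed, write it as the Gram form of vectors $\xi$, and assign to each real waveform the sum of the creation and annihilation operators of $\xi$, in the Fock vacuum. We may therefore give laboratory $A$ fields $(f_A,\phi_B)$ such that $O=f_A(u)+\phi_B(v)$ has $\langle O^\dagger O\rangle=\Sigma_A[u,v]$. Laboratory $B$ receives independent fields $(\phi_A,f_B)$, defined in the same way by $\Sigma_B$. The subscript of a field names the mass that it will push.

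For real waveforms, a commutator is $2i$ times the imaginary part of the two-point function. Using $P+\bar P=1$ and its consequence $P^2-\bar P^2=P-\bar P$, we find
\begin{align}
[\phi_B(v),\phi_B(v')]&=2i\im\langle\kappa v,\kappa v'\rangle_0=0,\nonumber\\
[f_A(u),\phi_B(v)]&=2i\re\langle Pu,\kappa v\rangle_0=i(u,Kv),\nonumber\\
[f_A(u),f_A(u')]&=\langle u,(P^2-\bar P^2)u'\rangle_0\nonumber\\
&=[F_A(u),F_A(u')].\label{eq:comm}
\end{align}
The subtraction in Eq.~(\ref{eq:split}) gives the mirror relations in laboratory $B$. The field $\phi_A$ commutes with itself, $[f_B(v),\phi_A(u)]=i(u,Kv)$, and $f_B$ has the commutator of $F_B$.

Now remove both gravity and the environments from Eq.~(\ref{eq:H}), and take instead
\begin{align}
H_\tau&=H_A+H_B-q_A^\tp W_A(t)-q_B^\tp W_B(t),\nonumber\\
W_{A,B}(t)&=f_{A,B}(t)+\phi_{A,B}(t-\tau),\label{eq:Htau}
\end{align}
with $\phi_{A,B}=0$ at negative times. This is a classical field model. By Eq.~(\ref{eq:comm}) and its mirror, the operators $\phi_{A,B}(s)$ commute with one another and with $H_\tau(t)$ for all $t>s$. Thus, at each multiple of $\tau$, laboratory $A$ can measure $\phi_B$ over the step just completed without changing any later statistics, and $B$ can do the same with $\phi_A$. They exchange the results. During the next step $H_\tau$ is a sum of two local terms, in which the $\phi$'s are known numbers.

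It remains to compare the two models. A Gaussian force $W$ affects the apparatus only through its influence functional~\cite{FV}. For forward and backward paths $q,q'$, with $\Delta=q-q'$, this is
\begin{equation}\label{eq:FV}
I=\exp\left[-\tfrac12\langle W(\Delta)^2\rangle+\tfrac i2\big(\Delta,\mu_W[q+q']\big)\right],
\end{equation}
where $\mu_W(t,s)=i\theta(t-s)[W(t),W(s)^\tp]$. Let $\mu=\mu_A\oplus\mu_B$ be the corresponding kernel of $F=(F_A,F_B)$, and let $\hat K$ be the symmetric matrix with off-diagonal blocks $K$ and $K^\tp$. The model~(\ref{eq:H}), including its Newtonian phase, has the form~(\ref{eq:FV}) with noise $\|\Delta_A\|_A^2+\|\Delta_B\|_B^2$ and kernel $\mu+\hat K\delta(t-s)$. For the model~(\ref{eq:Htau}), the commutators above give
\begin{align}
\mu_W(t,s)&=\mu(t,s)+\hat K(s)\,\delta(t-s-\tau),\nonumber\\
\langle W(\Delta)^2\rangle&=\Sigma_A[\Delta_A,\Delta_B^\tau]+\Sigma_B[\Delta_A^\tau,\Delta_B],
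\end{align}
where $\Delta^\tau(t)=\Delta(t+\tau)$, and paths are extended by zero beyond $T$. The forms are bounded and translations are continuous on square-integrable functions. By Eq.~(\ref{eq:split}), the two functionals therefore agree on every pair of square-integrable paths as $\tau\to0$. The construction does not depend on $H_A$, $H_B$ or the initial state, which proves (i).

\vspace{8pt}
Let us turn to (ii). If $R>1$, some waveforms satisfy $|(u,K\bar v)|>\|u\|_A\|v\|_B$. By continuity we may take them smooth and vanishing near $t=0$ and $t=T$. After rescaling them and changing the phase of $u$,
\begin{equation}\label{eq:N}
N\equiv\|u\|_A^2+\|v\|_B^2-2\im(u,K\bar v)<0 .
\end{equation}
We first convert this into a property of the motion of the masses.

Without intervention the Heisenberg positions obey
\begin{equation}
Lq=F,\qquad L=M\frac{d^2}{dt^2}+V-\mu-\hat K .
\end{equation}
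Let $\chi$ be the retarded inverse of $L$. Since the dynamics is linear, Kubo's formula holds as an operator identity, $[q(t),q(s)^\tp]=-i(\chi-\chi^\dagger)(t,s)$. Let $z$ be the column with entries $u$ and $\bar v$, and define $w=L^\dagger z$. Integration by parts has no boundary terms, so $\chi^\dagger w=z$ and $q(w)=F(z)$. Split $w=w_A+w_B$ into its components in the two laboratories, and put $X_A=q(w_A)$, $X_B=q(w_B)$. Then
\begin{equation}\label{eq:sum}
X_A+X_B=F_A(u)+F_B(v)^\dagger .
\end{equation}
The initial conditions of the masses have dropped out of this sum.

Consider the three moments $n_A=\langle X_A^\dagger X_A\rangle$, $n_B=\langle X_BX_B^\dagger\rangle$ and $g=\langle\mathcal T X_B^\dagger X_A\rangle$, where $\mathcal T$ time-orders the positions. Separating anticommutators from commutators,
\begin{align}
n_A&=\tfrac12\langle\{X_A^\dagger,X_A\}\rangle+\im(w_A,\chi w_A),\nonumber\\
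n_B&=\tfrac12\langle\{X_B^\dagger,X_B\}\rangle-\im(w_B,\chi w_B),\\
g&=\tfrac12\langle\{X_B^\dagger,X_A\}\rangle-\tfrac i2(w_B,[\chi+\chi^\dagger]w_A).\nonumber
\end{align}
In $n_A+n_B+2\re g$, the anticommutators combine into that of $X_A+X_B$ with its adjoint. By Eq.~(\ref{eq:sum}) they contribute
\begin{equation}
\|u\|_A^2-\im(u,\mu_Au)+\|v\|_B^2-\im(v,\mu_Bv).
\end{equation}
The remaining terms contribute
\begin{align}
&\im(w,\chi[w_A-w_B])=\im(z,w_A-w_B)\nonumber\\
&\quad=\im(u,\mu_Au)+\im(v,\mu_Bv)-2\im(u,K\bar v).
\end{align}
In the last step we inserted $w=L^\dagger z$; the terms in $M$ and $V$ are real and drop out. Adding the two contributions gives the exact identity
\begin{equation}\label{eq:identity}
n_A+n_B+2\re g=N .
\end{equation}
Consequently $2|g|>n_A+n_B$, whatever the initial state.

This inequality can be turned into entanglement between two probes, as in the extraction of Bell correlations from a quantum field~\cite{Reznik}. Each party holds a three-level probe in the uniform superposition of its levels. The probe exerts a level-dependent force on the local mass, as in gates for warm trapped ions~\cite{SM}. With $\zeta=e^{2\pi i/3}$ and a small $\lambda>0$, the levels $j$ at $A$ and $l$ at $B$ produce the force
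\begin{equation}
h_{jl}=\lambda\left(\zeta^jw_A+\zeta^l\bar w_B+\text{c.c.}\right).
\end{equation}
Three levels are used in order to tell a waveform from its conjugate, and hence emission from absorption. Relative to the undriven motion, this branch evolves by
\begin{equation}\label{eq:U}
U_{jl}=\mathcal Te^{iq(h_{jl})}=e^{iq(h_{jl})}\,e^{\frac i2(h_{jl},\chi h_{jl})}.
\end{equation}

Let $\Omega$ purify the initial state of the masses and environments. In the Fourier basis $|\tilde m\rangle=3^{-1/2}\sum_j\zeta^{jm}|j\rangle$, the probe state $|\tilde m,\tilde m'\rangle$ is accompanied by the vector $\Psi_{mm'}=\frac19\sum_{jl}\zeta^{-jm-lm'}U_{jl}\Omega$. Finite fourth moments allow Eq.~(\ref{eq:U}) to be expanded to second order on $\Omega$, which gives
\begin{align}
\Psi_{00}&=\Omega+o(1),\nonumber\\
\Psi_{10}&=i\lambda X_A\Omega+o(\lambda),\qquad\Psi_{01}=i\lambda X_B^\dagger\Omega+o(\lambda),\nonumber\\
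\Psi_{11}&=-\lambda^2\,\mathcal T[X_B^\dagger X_A]\,\Omega+o(\lambda^2).
\end{align}
Put $D=\|\mathcal T[X_B^\dagger X_A]\Omega\|^2\ge|g|^2>0$. After the run, each party applies to its probe a local filter~\cite{Gisin} with Kraus operator $\lambda D^{1/4}|\tilde0\rangle\langle\tilde0|+|\tilde1\rangle\langle\tilde1|$. Joint success leaves two qubits. Up to $o(\lambda^4)$, their unnormalized state has populations
\begin{equation}
\lambda^4\sqrt D\,\big(\sqrt D,\ n_A,\ n_B,\ \sqrt D\big)
\end{equation}
in the states $00,10,01,11$, and coherence $-\lambda^4\sqrt D\,g$ between $11$ and $00$. After a local phase rotation, the fidelity with the Bell state $\Phi$ tends, as $\lambda\to0$, to
\begin{equation}\label{eq:F0}
\mathcal F_0=\frac{\sqrt D+|g|}{2\sqrt D+n_A+n_B}>\frac12 .
\end{equation}
Any fixed $\mathcal F\in(\frac12,\mathcal F_0)$ is therefore exceeded for all sufficiently small $\lambda$.

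The last step is standard error detection by random hashing~\cite{BDSW,DLT}. Take $k$ such pairs. The bound~(\ref{eq:main}) increases with the fidelity, so we may take it equal to $\mathcal F$. The parties apply a random $k$-qubit Clifford unitary at $A$ and its complex conjugate at $B$. This makes all nontrivial Pauli errors equally likely, and leaves
\begin{equation}
(\mathcal F^k-\epsilon)\,\Phi^{\otimes k}+\epsilon\,\openone,\qquad\epsilon=\frac{1-\mathcal F^k}{4^k-1}.
\end{equation}
They measure $k-1$ pairs in the computational basis and continue if all results agree, which has probability at least $\mathcal F^k$. The remaining pair is proportional to $(\mathcal F^k-\epsilon)\Phi+2^{k-1}\epsilon\,\openone$. Only now are $x$ and $y$ chosen. The usual CHSH measurements give
\begin{equation}
\frac{2\sqrt2}{\mathcal B}-1=\frac{2^{k+1}(1-\mathcal F^k)}{(4\mathcal F)^k-1}\le\frac{2}{(2\mathcal F)^k},
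\end{equation}
where the inequality is equivalent to $(2\mathcal F)^{2k}\ge1$. This is Eq.~(\ref{eq:main}). The branches displace the masses by $\chi h_{jl}=O(\lambda)$, which completes the proof.

\vspace{8pt}
The masses play a modest role in this protocol. At each instant of a run, their reduced state is an equal mixture of nine copies of the undriven state, displaced in phase space by $O(\lambda)$. Suppose that the undriven masses remain in a mixture of coherent states, as warm pendulums do. The driven masses then do so too, and they are never entangled with each other. The entanglement ends up in the probes, in the spirit of Ref.~\cite{Cubitt}. The price of small displacements is a success probability of order $\lambda^4$ per run.

The initial temperature affects the cost but not the threshold. To quantify this, take a zero-mean Gaussian initial state and waveforms with $\|u\|_A=\|v\|_B=1$ and $\im(u,K\bar v)=r>1$. The equation of motion gives $X_A=F_A(u)+Y$ and $X_B^\dagger=F_B(v)-Y^\dagger$, where $Y=q_B(K^\tp u)-q_A(K\bar v)$. This is the gravitational force due to the jitter of the masses, filtered by the waveforms. With $\sigma=\max(\|Y\Omega\|,\|Y^\dagger\Omega\|)$, the average $n=(n_A+n_B)/2$ is at most $(1+\sigma)^2$. Equation~(\ref{eq:identity}) gives $|g|\ge n+r-1$, and Wick's theorem gives $D=|g|^2+n_An_B+|\langle X_BX_A\rangle|^2\le|g|^2+2n^2$. Hence
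\begin{equation}
2\mathcal F_0-1=\frac{|g|-n}{\sqrt D+n}\ge\frac{r-1}{r-1+4(1+\sigma)^2}.
\end{equation}
Near threshold, blocks of $k=O[(1+\sigma)^2/(r-1)]$ pairs thus suffice for a violation.

\vspace{8pt}
For stationary environments the criterion becomes a statement about spectra. Take one coordinate per mass, a constant $K$, and continuous unsymmetrized spectra $S_{A,B}(\omega)=\int dt\,e^{i\omega t}C_{A,B}(t,0)$. Applying Plancherel's theorem and the Cauchy--Schwarz inequality to Eq.~(\ref{eq:R}), we find
\begin{equation}\label{eq:spectral}
\lim_{T\to\infty}R=\sup_\omega\frac{\hbar|K|}{\sqrt{S_A(\omega)S_B(-\omega)}} .
\end{equation}
The supremum is approached by $u\propto e^{-i\omega t}$ and $v\propto e^{i\omega t}$ with a common long envelope. For identical masses with damping rate $\gamma(\omega)$ at temperature $\Theta$, the fluctuation-dissipation theorem reads $S(\omega)=2\hbar M\gamma\omega/(1-e^{-\hbar\omega/k_B\Theta})$. A Bell test of gravity then exists if and only if
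\begin{equation}\label{eq:thermal}
\frac{2GM}{d^3}\,\sinh\frac{\hbar\omega}{2k_B\Theta}>\omega\,\gamma(\omega)\quad\text{for some }\omega>0 .
\end{equation}

For constant $\gamma$ and $\hbar\omega\ll k_B\Theta$, this reduces to the white-noise entanglement bound $\hbar GM/d^3>\gamma k_B\Theta$~\cite{Li,Panwar}. At the mechanical resonance it coincides with the condition found in Ref.~\cite{Mari} for one optical channel, in the rotating-wave approximation. Each is a single-frequency instance of Eq.~(\ref{eq:thermal}), and failing it does not make the interaction classical. For example, structural damping has $\gamma\propto1/\omega$~\cite{Saulson}. A $1$~mHz pendulum driven at $10$~Hz then meets the criterion with a coupling $10^4$ times weaker than on resonance, provided that suspension noise still dominates there. In any application the spectra must include all sources of noise, and the chosen frequency must lie where Eq.~(\ref{eq:H}) is valid.

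The same proofs also settle the case of \emph{correlated} Gaussian forces that commute at all times, such as classical vibrations of a shared support. Define
\begin{equation}
\mathcal N[u,v]=\langle|F_A(u)+F_B(v)|^2\rangle-2\hbar\im(u,Kv).
\end{equation}
The derivation of Eq.~(\ref{eq:identity}), now with $\mu=0$, gives $\mathcal N[u,\bar v]$ on the right-hand side. Part (ii) therefore holds if $\mathcal N$ takes a negative value. Otherwise choose $\Sigma_A=\frac12\mathcal N[u,v]$ and $\Sigma_B=\frac12\mathcal N[\bar u,\bar v]$. These forms are non-negative, add up to the prescribed noise, and have the commutators~(\ref{eq:comm}) and their mirrors, so part (i) holds. For white noise with cross-spectrum $S_{AB}$, a classical field model exists exactly when $S_AS_B\ge S_{AB}^2+\hbar^2K^2$. In this setting there is thus no gap between non-entangling and classically mediated dynamics; compare the gap noted in Ref.~\cite{Wang}. We have no exact criterion when correlations and dissipation are present together.

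\vspace{8pt}
The scope of these conclusions should be kept in view. A violation implicates gravity only if other quantum links between the laboratories, and prior entanglement, are excluded. It then rules out every model of the form~(\ref{eq:local}), but not theories with nonlocal collapse dynamics, which can entangle~\cite{Trillo}. Part (i) concerns the linearized force; the higher multipoles offer much weaker channels~\cite{Wang,Panwar}. It also treats the environment as unobserved, so it does not restrict tests that subtract a trusted model of the noise. Finally, part (ii) assumes ideal local operations and neglects the gravity of the actuators. It establishes what is possible in principle, and makes no claim about present technology.

Within this scope there are only two possibilities. Either a classical field accounts for everything that the Cavendish apparatus can do, or gravity can supply a nearly maximal Bell violation using warm and barely displaced masses. The optimal rate at which it can do so remains open.

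\end{document}
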